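\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}

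\begin{document}

\title{Twisted GGP Problems: A Short Proof of the Induction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 11F70}

\begin{abstract}
Gan, Gross and Prasad prove their local twisted GGP conjecture for unitary
principal series by means of an induction theorem, which they obtain from
separate studies of the orbits on a flag variety for $E=K$ and for $E\ne K$.
We give one short proof for both cases, in which the non-open orbits are
never classified. The same computation shortens their reduction to
supercuspidal representations and removes its unproved hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

In \cite{GGP}, Gan, Gross and Prasad introduced a twisted form of the
Fourier--Jacobi restriction problem for unitary groups, and conjectured its
solution. Their evidence in arbitrary rank rests on a theorem describing how
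the problem behaves under parabolic induction. The purpose of this paper is
to give a simpler proof of that theorem and of its consequences. We cite
\cite{GGP} with the numbering of the arXiv text, and use none of its lemmas.

Let $F$ be a nonarchimedean local field of characteristic not $2$. Let $E$
and $K$ be quadratic field extensions of $F$, possibly equal, and put
$L=E\otimes_FK$. The nontrivial automorphisms $\sigma$ of $E/F$ and $\tau$
of $K/F$ both act on $L$. When $K\neq E$, let $E'$ be the fixed field of
$\sigma\tau$. Fix a nontrivial additive character $\psi$ of $F$, a character
$\mu$ of $E^\times$ extending $\omega_{E/F}$, and an element $e\in E^\times$
of trace $0$. A skew-Hermitian space $V$ of dimension $n$ over $E$ gives a
Weil representation $\omega_V=\omega_{V,\psi,\mu}$ of $\U(V)$, and groups
\[ H=\U(V)\ \subset\ G=\U(V_K),\qquad V_K=V\otimes_FK. \]
The group $G$ is the same for both spaces $V$ of dimension $n$, and is
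$\GL(V)$ when $K=E$. The problem is to find
$m_V(\pi)=\dim\Hom_{\U(V)}(\pi,\omega_V)$ for $\pi$ a representation of $G$.

For an L-parameter $\phi$ of $G$, let $\As\phi$ be its Asai lift from $L$ to
$E$; for $K=E$ this means $\phi\otimes{}^\sigma\!\phi^\vee$. With
$\psi_e(x)=\psi(\Tr_{E/F}(ex))$, put
\[ \epsilon(V)=\omega_{E/F}(e^{-n}\det V),\qquad
   \epsilon(\phi)=\epsilon(1/2,\As\phi\otimes\mu^{-1},\psi_e),\qquad
   \eta=\omega_{E/F}(e^2)\,\omega_{K/F}(e^2). \]
Note that $\eta=1$ when $K=E$.

\begin{conj}[Gan--Gross--Prasad]\label{conj}
For a generic L-parameter $\phi$ of $G$ with L-packet $\Pi_\phi$, one has
$\sum_V\sum_{\pi\in\Pi_\phi}m_V(\pi)=1$. The space which contributes is
determined by
\[ \epsilon(V)\cdot\eta^{n(n-1)/2}=\epsilon(\phi). \]
\end{conj}

For the packet $\Pi_\phi$, this is parts (i)--(iii) of
\cite[Conjectures 2.1 and 8.3]{GGP}, with the sign written essentially as
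in \cite{CG}. The two forms of the sign agree because
\[ \epsilon(1/2,A,\psi_e)=\det A(e)\cdot\epsilon(1/2,A,\psi\circ\Tr),
\qquad \mu(e)^{n^2}=\mu(e)^n\,\omega_{E/F}(e^2)^{n(n-1)/2}. \]

Suppose that $K\ne E$ and that $W$ is skew-Hermitian relative to $L/E'$. We
write $\omega_W$ for its Weil representation relative to
$(\psi\circ\Tr_{E'/F},\,\mu\circ N_{L/E})$, and $\Res W$ for the $E$-space
$W$ with the $L/E$-trace of its form. The inclusion $\U(W)\subset\GL(W)$ is
an instance of the case $K=E$, with $L/E'$ in the role of $E/F$. Here is the
induction theorem \cite[Theorems 4.8 and 10.1]{GGP}.

\begin{thm}\label{main}
Let $P$ be a maximal parabolic subgroup of $G$, with Levi factor
$\GL_d(E)\times\GL_{n-d}(E)$ if $K=E$, and $\GL_d(L)\times\U_{n-2d}(K)$ if
$K\ne E$. Let $\pi=\Ind_P^G(\pi_1\otimes\pi_2)$, where $\pi_1$ and $\pi_2$
are tempered of finite length. Then:
\begin{itemize}
\item[(i)] the subquotient $\pi_O$ of $\pi|_H$ attached to a non-open
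$H$-orbit $O\subset P\backslash G$ satisfies $\Ext^i_H(\pi_O,\omega_V)=0$
for all $i\geq0$;
\item[(ii)] for all $i\geq 0$,
\[ \Ext^i_{\U(V)}(\pi,\omega_V)\cong\bigoplus_{(V_1,V_2)}\ \bigoplus_{j+k=i}
 \Ext^j_{\U(V_1)}(\pi_1,\omega_{V_1})\otimes
 \Ext^k_{\U(V_2)}(\pi_2,\omega_{V_2}). \]
\end{itemize}
Here $(V_1,V_2)$ runs over pairs of isometry classes with $\dim V_1=d$. If
$K=E$, they are subject to $V_1\oplus V_2\cong V$. If $K\ne E$, then $V_1$
is a space relative to $L/E'$, and $\Res V_1\oplus V_2\cong V$.
\end{thm}

Its principal application is
\cite[Corollaries 5.1 and 5.3, Proposition 10.4, Theorem 10.7]{GGP}:

\begin{thm}\label{ps}
If Conjecture \ref{conj} holds for tempered parameters of the two factors of
the Levi subgroup above, then it holds for the induced parameter of $G$. In
particular, it holds for the L-packets of unitary principal series induced
from a Borel subgroup, both when $K=E$ and when $K\ne E$.
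\end{thm}

For $K=E$ we obtain more than is proved in \cite{GGP}.

\begin{thm}\label{gl}
Let $K=E$, and let $\pi$ be an irreducible generic representation of
$\GL(V)$.
\begin{itemize}
\item[(i)] $\Ext^i_{\U(V)}(\pi,\omega_V)$ is zero for $i>0$ and finite
dimensional for $i=0$.
\item[(ii)] $m_V(\pi)\ne0$ for at least one $V$.
\item[(iii)] Conjecture \ref{conj} holds for $\pi$ if it holds for each
member of the supercuspidal support of $\pi$. In particular, it holds for
the Steinberg representation.
\end{itemize}
\end{thm}

The vanishing in (i) is \cite[Theorem 5.9]{GGP} when $\pi$ is
tempered.\footnote{That theorem is worded so as to allow $E=F\times F$, but
its proof is for fields. The restriction is needed, since
$\Ext^1_{F^\times}(\chi,\mathcal S(F))\neq0$.} Part (iii) contains
\cite[Theorem 5.4 and Corollary 5.8]{GGP}. The first of these assumes that
certain Speh representations have multiplicity zero, and we need no such
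assumption.

Let us say what is simplified. We keep the frame of \cite{GGP}: filter by
orbits, and dispose of a non-open orbit by means of a central element. In
\cite{GGP} this is carried out by listing the orbits and computing their
stabilizers and modulus characters, once for $K=E$ and again, in three cases,
for $K\neq E$. We attach to an orbit one cocharacter
$\kappa=\lambda+\tau\lambda$ and write down one unipotent element of its
stabilizer (Lemma \ref{key}). This yields a single formula for the
contribution of any orbit, for any parabolic subgroup and either choice of
$K$ (Proposition \ref{orbit}). In the discrete series case, \cite{GGP} needs
two auxiliary exact sequences and the Mackey theory of three further induced
representations, and reaches a conditional result. We instead observe that
one irreducible representation can be induced in two orders. In the first
order a closed orbit supplies a functional, and in the second only the open
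orbits can carry it (Proposition \ref{exist}).

The use of $\tau$-stable tori to describe orbits is standard \cite{HW}, and
the identity of modulus characters that we need is known for Galois pairs
\cite{LR,O}; we include its proof. Dimension shifting was brought to this
problem by Rui Chen (see \cite[Theorem 5.9]{GGP} and \cite{Ch}). The
comparison of closed and open orbits through an intertwining operator is
familiar from the theory of intertwining periods \cite{LR,MO}, though we
know of no earlier use of it for the present problem.

Since \cite{GGP}, Chen and Gan \cite{CG} have treated further packets for
$K\ne E$ by theta correspondence. Le \cite{Le1,Le2} has proved the
conjecture for all tempered parameters in odd residual characteristic, by
local trace formulas. Le's proofs are much longer than the arguments at
issue here, and take the Steinberg case of \cite{GGP} and the theorem of
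\cite{CG} as inputs. We do not prove the conjecture for supercuspidal
representations. Nor do we revisit the rank two results of \cite{GGP}, or
its recipe for the distinguished member of a packet.

\section{\bf Preliminaries}

\subsection{\bf Weil representations}
We normalize $\omega_V$ as in \cite{GGP}, so that
$\omega_V^\vee=\omega_{V,\psi^{-1},\mu^{-1}}$. Forms are linear in the first
variable. We write $\nu=|\det|_E$, and use three known facts.

\smallskip
(W1) \emph{The mixed model} \cite{Ku}, \cite[\S7.4]{GI}. Let
$V=Y\oplus V_0\oplus Y^*$, with $Y$ and $Y^*$ isotropic and $V_0$ orthogonal
to both. Then $\omega_V^\vee$ acts on $\mathcal S(Y^*)\otimes\omega_{V_0}^\vee$.
Evaluation at $0\in Y^*$ is equivariant for the stabilizer of $Y$, which
acts on the target through its Levi quotient $\GL(Y)\times\U(V_0)$ by
\[ \Omega_Y:=(\mu^{-1}\circ\det)\,\nu^{1/2}\otimes\omega_{V_0}^\vee. \]
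If $z\in\operatorname{Lie}H$ kills $Y^\perp$ and takes values in $Y$, then
$1+z$ acts as multiplication by the function
$\xi\mapsto\psi(c\langle z\xi,\xi\rangle)$, for a fixed $c\in F^\times$.

\smallskip
(W2) \emph{Restriction} \cite{Ku,HKS}. The representation
$\omega_{V_1\oplus V_2}$ restricts to $\omega_{V_1}\otimes\omega_{V_2}$ on
$\U(V_1)\times\U(V_2)$, and $\omega_{\Res W}$ restricts to $\omega_W$ on
$\U(W)$. (The symplectic spaces agree. After doubling, a splitting is
determined by the character of the Siegel Levi subgroup in (W1), and these
characters agree as well.)

\smallskip
(W3) \emph{Rank one} \cite{Mo,R,HKS}. If $\dim V=1$, the restriction to
$\U(V)$ of a character $\chi$ of $E^\times$ occurs in $\omega_V$ at most
once. It occurs exactly when
$\epsilon(V)=\epsilon(1/2,\chi\cdot{}^\sigma\!\chi^{-1}\cdot\mu^{-1},\psi_e)$.
This is Conjecture \ref{conj} for $n=1$, for either choice of $K$. The
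references work over $p$-adic fields; we quote the result in the same way as
\cite{GGP} does.

\smallskip
By (W2) and (W3), $\omega_V$ is admissible, even as a representation of the
compact torus of $H$ attached to an orthogonal basis.

\subsection{\bf Homology}
Let $H_i(J,-)$ be the derived functors of coinvariants on smooth
representations of a $p$-adic group $J$, and put
\[ \HH_i(V,\pi)=H_i(\U(V),\pi\otimes\omega_V^\vee). \]
As $\omega_V$ is admissible, its linear dual is
$\Ext^i_{\U(V)}(\pi,\omega_V)$. We use the following standard properties
\cite[Ch.~X]{BW}, \cite{P}. Here $\delta_S=|\det\operatorname{Ad}|$ on
$\operatorname{Lie}S$, and $\ind$ is unnormalized compact induction.
\begin{itemize}
\item[(H1)] $H_i(J,\ind_S^JA)=H_i(S,A\otimes\delta_S^{-1})$ for $J$
unimodular.
\item[(H2)] $H_i(S,A)=H_i(S/R,A_R)$ for a normal unipotent subgroup $R$.
\item[(H3)] Central elements act trivially on homology. So $H_*(J,A)=0$ if
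$a-1$ is bijective on $A$ for some central $a\in J$.
\item[(H4)] $H_*(J_1\times J_2,A_1\otimes A_2)=H_*(J_1,A_1)\otimes
H_*(J_2,A_2)$, with no finiteness hypothesis.
\item[(H5)] For $J$ reductive, $H_i(J,-)=0$ when $i$ exceeds the split rank.
\end{itemize}

\section{\bf Mackey Theory: The Contribution of an Orbit}\label{S:mackey}

\subsection{\bf The cocharacter of an orbit}
Let $P=MU$ be any parabolic subgroup of $G$. It is defined by a cocharacter
$\lambda$ of the algebraic group $\U(V)$ over $K$, which centralizes $M$ and
has positive weights on $U$. Let $\Sigma$ be a representation of $M$ of
finite length, and $\pi=\Ind_P^G\Sigma$ (normalized induction). The group
$H=G^\tau$ has finitely many orbits $O$ on $P\backslash G$ \cite[\S6]{HW}, so
$\pi|_H$ has a finite filtration with subquotients $\pi_O$ \cite{BZ}. Open
orbits give submodules and closed orbits give quotients.

Fix $O$. After conjugating $(P,\lambda,\Sigma)$, we may assume that $O$
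contains the base point, so that
\[ \pi_O=\ind_S^H(\Sigma\otimes\delta_P^{1/2}),\qquad
   S=H\cap P=H\cap P\cap\tau P. \]
The algebraic group $P\cap\tau P$ descends to $F$, and so contains a maximal
torus of $\U(V)$ defined over $F$ \cite[18.2, 20.7]{Bo}. Conjugating by an
element of $U$, we arrange that $\lambda$ takes values in this torus. Then
$\lambda$ commutes with $\tau\lambda$, and
\[ \kappa=\lambda+\tau\lambda \]
is a cocharacter defined over $F$. The pair $(\lambda,\tau\lambda)$ defines
gradings $V_K=\bigoplus V^{ij}$ and $\operatorname{Lie}G=\bigoplus\g^{ij}$,
and $\tau$ exchanges the two indices. Let
\[ V=Y\oplus V_0\oplus Y^* \]
be the decomposition according to the positive, zero and negative weights of
$\kappa$. It is as in (W1), and $Y=0$ if and only if $\kappa=0$.

We have $\operatorname{Lie}S\otimes_FK=\bigoplus_{i,j\ge0}\g^{ij}$. Hence
$S=S_0\ltimes R$, where $S_0=H\cap M\cap\tau M$ is the centralizer of
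$\kappa$ in $S$, and $R$ is the unipotent subgroup contracted by $\kappa$.
The group $S$ stabilizes $Y$, and $R$ acts trivially on $\Omega_Y$. Finally,
let $P'=M\cap\tau P$ be the parabolic subgroup of $M$ defined by $\kappa$.
Write $U'$ for its unipotent radical and $r_{P'}$ for the normalized Jacquet
functor.

\subsection{\bf The basic formula}
The following lemma takes the place of the classification of orbits.

\begin{lemma}\label{key}
The kernel of the evaluation map $\omega_V^\vee\to\Omega_Y$ is spanned by
the vectors $u\varphi-\varphi$ with $u\in R\cap U$.
\end{lemma}

\begin{proof}
These vectors lie in the kernel because $R$ acts trivially on $\Omega_Y$.
For the converse, let $\xi\in Y^*$ be nonzero. Choose $y\in V^{ij}$ with
$i+j>0$ and $\ell=\langle\xi,y\rangle\ne0$. Scaling $y$ by $L$, we may
assume that $\ell$ is an idempotent. Then $\sigma\ell=\tau\ell$: if $L$ is
not a field, both $\sigma$ and $\tau$ exchange its primitive idempotents.
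Define
\[ z(v)=\langle v,y\rangle\,\tau y+\langle v,\tau y\rangle\,y. \]
This endomorphism is skew-adjoint and commutes with $\tau$, so it lies in
$\operatorname{Lie}H$. It kills $Y^\perp$, maps $V$ into $Y$, and has
bidegree $(i+j,i+j)$. Hence $1+tz\in R\cap U$ for all $t\in F$. Moreover,
\[ \langle z\xi,\xi\rangle=-\ell\cdot\sigma\tau\ell-\tau\ell\cdot\sigma\ell
   =-(\ell+\tau\ell)\in\{-1,-2\}. \]
By (W1), some $1+tz$ acts by a scalar different from $1$ on all functions
supported near $\xi$. A function vanishing at $0$ is a finite sum of
functions supported in such neighbourhoods.
\end{proof}

\begin{prop}\label{orbit}
For every orbit $O$ and every $i$,
\[ \HH_i(V,\pi_O)\cong H_i\big(S_0,\ r_{P'}(\Sigma)\otimes\Omega_Y\big). \]
\end{prop}

\begin{proof}
By (H1) and (H2), the left side is the $S_0$-homology of
$(\Sigma\otimes\omega_V^\vee)_R\otimes\delta_P^{1/2}\delta_S^{-1}$. Since
$U$ acts trivially on $\Sigma$, Lemma \ref{key} gives
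\[ (\Sigma\otimes\omega_V^\vee)_R=\Sigma_R\otimes\Omega_Y. \]
The projection $P\to M$ maps $R$ into $U'$. For $x\in\g^{0j}$ with $j>0$,
its differential sends $x+\tau x$ to $x$, so the image is open. The image is
also normalized by $\kappa(F^\times)$, so it is all of $U'$. Thus
$\Sigma_R=r_{P'}(\Sigma)\otimes\delta_{P'}^{1/2}$.

It remains to see that $\delta_P\delta_{P'}=\delta_S^2$ on $S_0$. For
$s\in S_0$ put $d_{ij}=|\det(s\,|\,\g^{ij})|_K$. The action of $\tau$ gives
$d_{ij}=d_{ji}$, and the trace form gives $d_{-i,-j}=d_{ij}^{-1}$. Now
\[ \delta_P(s)\delta_{P'}(s)=\prod_{i>0,\ j\in\Z}d_{ij}\prod_{j>0}d_{0j},
   \qquad \delta_S(s)^2=\prod_{i,j\ge0}d_{ij},\qquad d_{00}=1. \]
The ratio is $\prod_{i>0>j}d_{ij}$. The substitution $(i,j)\mapsto(-j,-i)$
shows that this positive number equals its inverse, so it is $1$.
\end{proof}

\subsection{\bf Non-open orbits}
If $\kappa=0$, then $\tau P$ is opposite to $P$. In that case
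$\operatorname{Lie}P+\operatorname{Lie}H=\operatorname{Lie}G$, and $O$ is
open. If $\kappa\ne0$, the elements $1+tz$ above show that
$U\cap\tau U\ne1$, so $\tau P$ is not opposite to $P$.

For an irreducible supercuspidal representation $\rho$ of $\GL_m(E)$, let
$\CC_\rho$ be the class of finite length representations of general linear
groups over $E$ with supercuspidal support in $\{\rho\nu^k:k\in\Z\}$. Only
case (a) of the next proposition is needed for Theorem \ref{main}(i) and
Theorem \ref{ps}.

\begin{prop}\label{vanish}
If $\kappa\ne0$, then $\HH_i(V,\pi_O)=0$ for all $i$ in each of the
following cases:
\begin{itemize}
\item[(a)] $\Sigma$ is tempered;
\item[(b)] $K=E$ and $\pi=\pi_1\nu^{s_1}\times\cdots\times\pi_r\nu^{s_r}$,
with all $\pi_k$ tempered and $s_1\ge\cdots\ge s_r$;
\item[(c)] $K=E$ and $\pi=\rho\times\pi_2$, with $\rho$ supercuspidal and
$\pi_2\in\CC_\rho$.
\end{itemize}
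\end{prop}

\begin{proof}
Let $\varpi$ be a uniformizer of $F$. The element $a=\kappa(\varpi)$ is
central in $S_0$. It acts on $\Omega_Y$ by a scalar of absolute value
$|\det(a|Y)|_E^{1/2}<1$, and it satisfies a polynomial equation on the
finite length module $r_{P'}(\Sigma)$. By Proposition \ref{orbit} and (H3),
it suffices to show that $1$ is not an eigenvalue of $a$ on
$r_{P'}(\Sigma)\otimes\Omega_Y$.

(a) As $a$ contracts $U'$, Casselman's criterion \cite[III.2.2]{W} says that
its eigenvalues on $r_{P'}(\Sigma)$ have absolute value at most $1$.

(b) Take a common eigenbasis of $V$ for $\lambda$ and $\tau\lambda$, with
weights $\lambda_v$ and $\lambda'_v$. Put $s_v=s_k$ for $v$ in the $k$-th
block. The twist multiplies the eigenvalues in (a) by $|\varpi|_E^b$, where
$b=\sum_v s_v(\lambda_v+\lambda'_v)$. Since $\tau$ is the inverse of the
adjoint on $\GL(V)$, the $-\lambda'_v$ are a permutation of the $\lambda_v$.
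The $s_v$ and $\lambda_v$ are similarly ordered, so $b\ge0$ by the
rearrangement inequality.

(c) Take $\lambda$ of weight $1$ on the subspace $X$ defining $P$, and of
weight $0$ on $V/X$. Then $Y\subset X$, and $a$ acts as $\varpi$, $1$,
$\varpi^{-1}$ on $Y$, $V_0$, $Y^*$. As $\rho$ is supercuspidal,
$r_{P'}(\Sigma)=0$ unless $Y=X$. If $Y=X$, each eigenvalue of $a$ on
$r_{P'}(\Sigma)$ is the quotient of the central characters of $\rho$ and of
some $\rho\nu^k$, evaluated at $\varpi$. Its absolute value lies in
$|\varpi|_E^{m\Z}$, whereas $\Omega_Y$ contributes $|\varpi|_E^{m/2}$.
\end{proof}

Dualizing (a) proves Theorem \ref{main}(i).

\subsection{\bf Open orbits}
Now let $\tau P$ be opposite to $P$. Then $S=S_0$, $P'=M$ and
$\Omega_Y=\omega_V^\vee$.

If $K=E$, this condition says that the flag defining $P$ consists of
nondegenerate subspaces. Such a flag amounts to an orthogonal decomposition
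$V=V_1\oplus\cdots\oplus V_r$. By Witt's theorem the orbits correspond to
the tuples of isometry classes of the $V_k$, and $S=\prod\U(V_k)$.

If $K\ne E$, let $P$ be the stabilizer of an isotropic subspace
$X\subset V_K$. The condition says that the form $\langle x,\tau x'\rangle$
on $X$ is nondegenerate. This form makes $X$ a skew-Hermitian space $V_1$
relative to $L/E'$, and $x\mapsto x+\tau x$ is an isometric embedding
$\Res V_1\to V$. Conversely, every such embedding arises from a unique $X$,
namely the summand of $\Res V_1\otimes_EL$ on which the two actions of $L$
agree. By Witt's theorem the orbits correspond to the pairs $(V_1,V_2)$ with
$\Res V_1\oplus V_2\cong V$, and $S=\U(V_1)\times\U(V_2)$.

Combining Propositions \ref{orbit} and \ref{vanish} with (W2) and (H4), we
obtain:

\begin{thm}\label{hom}
Let $\Sigma=\Sigma_1\otimes\cdots\otimes\Sigma_r$ be as in Proposition
\ref{vanish}, with $P$ maximal if $K\ne E$. Then, as graded vector spaces,
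\[ \HH_*(V,\pi)\cong\bigoplus_{(V_1,\dots,V_r)}
   \HH_*(V_1,\Sigma_1)\otimes\cdots\otimes\HH_*(V_r,\Sigma_r), \]
the sum being over the tuples just described.
\end{thm}

Theorem \ref{main}(ii) is the dual of this isomorphism. To identify the dual
of a tensor product with the tensor product of the duals, one factor must be
finite dimensional. We verify this in \S\ref{SS:finite}; it is not needed
before then.

\section{\bf Application to Conjecture \ref{conj}}\label{S:appl}

All epsilon factors are taken at $s=1/2$. Since
${}^\sigma\psi_e=\psi_e^{-1}$, every representation $N$ of the Weil--Deligne
group of $E$ satisfies
\begin{equation}\label{hyp}
\epsilon(N\oplus{}^\sigma\!N^\vee,\psi_e)
=\epsilon(N,\psi_e)\,\epsilon(N^\vee,\psi_e^{-1})=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ps}]
Let $\phi_1,\phi_2$ be the given parameters, and $V_1,V_2$ the spaces which
contribute for them. The packet of the induced parameter $\phi$ consists of
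the summands of the representations $\Ind(\pi_1\otimes\pi_2)$ with
$\pi_k\in\Pi_{\phi_k}$. By Theorem \ref{hom} in degree $0$, the total
multiplicity is $1$, and it is carried by $V=V_1\oplus V_2$ or
$V=\Res V_1\oplus V_2$. It remains to compare signs.

\smallskip
\emph{When $K=E$.} We have $\epsilon(V)=\epsilon(V_1)\epsilon(V_2)$ and
$\phi=\phi_1\oplus\phi_2$. The two cross terms of $\As\phi\otimes\mu^{-1}$
are conjugate-dual to each other, so \eqref{hyp} gives
\begin{equation}\label{mult}
\epsilon(\phi_1\oplus\phi_2)=\epsilon(\phi_1)\,\epsilon(\phi_2).
\end{equation}

\emph{When $K\ne E$.} The element $e$ also has trace $0$ for $L/E'$, and we
use it to define $\epsilon(V_1)$ and $\epsilon(\phi_1)$. Here
$\phi=\phi_1\oplus\phi_2\oplus{}^\sigma\!\phi_1^\vee$, so
\[ \As\phi=\As\phi_2\ \oplus\
 \Ind_L^E(\phi_1\otimes{}^{\sigma\tau}\!\phi_1^\vee)\ \oplus\
 N\oplus{}^\sigma\!N^\vee,\qquad
 N=\As\phi_1\oplus\Ind_L^E(\phi_1\otimes{}^\tau\!\phi_2). \]
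The character $\omega_{L/E}$ is trivial on $F^\times$, so
$\epsilon(\omega_{L/E},\psi_e)=1$ by \cite{FQ}. Epsilon factors relative to
$\psi_e$ are therefore inductive from $L$ to $E$. With \eqref{hyp}, this
again gives $\epsilon(\phi)=\epsilon(\phi_1)\epsilon(\phi_2)$.

Adding $2d$ to $n$ changes $n(n-1)/2$ by $d$ modulo $2$. So we need only
show that $\epsilon(\Res V_1)=\eta^d\epsilon(V_1)$. By diagonalizing, we may
assume that $V_1=\langle ew\rangle$ with $w\in E'^\times$. Write
$E'=F(\sqrt D)$. An $F$-basis of $E'$ is an $E$-basis of $\Res V_1$. In it,
the Gram matrix is $e$ times that of the form $\Tr_{E'/F}(wxx')$, whose
determinant is $D\cdot N_{E'/F}(w)$ up to squares. Hence
\[ \epsilon(\Res V_1)=\omega_{E/F}(D)\,\omega_{L/E'}(w)
   =\omega_{E'/F}(e^2)\,\epsilon(V_1)=\eta\,\epsilon(V_1), \]
by the symmetry of the Hilbert symbol.

The assertion on principal series follows by induction on $n$, from (W3) and
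the trivial case $n=0$.
\end{proof}

\section{\bf When $E=K$: Discrete Series}\label{S:ds}

Assume from now on that $K=E$. By \cite[9.3, 9.7]{Z}, an irreducible generic
representation has the form
$\Delta_1\nu^{s_1}\times\cdots\times\Delta_r\nu^{s_r}$, with $\Delta_k$
square-integrable and $s_1\ge\cdots\ge s_r$. Twisting by $\nu^s$ changes
neither the restriction to $\U(V)$ nor the sign $\epsilon(\phi)$. So by
Theorem \ref{hom} and \eqref{mult}, it is enough to prove Theorem \ref{gl}
for a square-integrable representation $\Delta=\St(\rho,k)$. This is the
irreducible quotient of
\[ I=\rho\nu^{-(k-1)/2}\times\cdots\times\rho\nu^{(k-1)/2}, \]
with $\rho$ unitary and supercuspidal.

\subsection{\bf Ext vanishing}

\begin{prop}\label{ext}
For any supercuspidal $\rho$, one has $\HH_i(V,\pi)=0$ for all
$\pi\in\CC_\rho$ and $i>0$. Thus $\HH_0(V,-)$ is exact on $\CC_\rho$.
\end{prop}

\begin{proof}
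A supercuspidal representation is projective on the subgroup
$\{|\det|=1\}$, hence on $H$. By repeated use of Theorem \ref{hom} in case
(c), the assertion holds for every product $\pi'$ of supercuspidal members
of $\CC_\rho$. Now argue by descending induction on $i$, starting from (H5).
We may assume that $\pi$ is irreducible. It then embeds in such a product
$\pi'$, and in the exact sequence
\[ \HH_{i+1}(V,\pi'/\pi)\to\HH_i(V,\pi)\to\HH_i(V,\pi') \]
both outer terms vanish.
\end{proof}

\subsection{\bf Nonvanishing}

\begin{prop}\label{exist}
If $\Delta$ is square-integrable, then $\HH_0(V,\Delta)\ne0$ for some $V$.
\end{prop}

\begin{proof}
Let $\Delta$ be a representation of $\GL_n(E)$. Define a square-integrable
representation $\Delta'$ by requiring that
$g\mapsto\Delta'({}^t\sigma(g)^{-1})$ be the contragredient of
$\Delta\otimes(\mu^{-1}\circ\det)$. Consider
\[ \pi=\Delta\nu^{-1/2}\times\Delta' \]
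and the split space $\widetilde V$ of dimension $2n$. The Lagrangian
subspaces of $\widetilde V$ form a closed orbit $O$. For this orbit $Y$ is
Lagrangian and $P'=M$, and $S_0=\GL(Y)$ is embedded in $M$ by
$g\mapsto(g,{}^t\sigma(g)^{-1})$. The factor $\nu^{-1/2}$ cancels the factor
$\nu^{1/2}$ in $\Omega_Y$, so Proposition \ref{orbit} gives
\[ \HH_0(\widetilde V,\pi_O)=(\Delta\otimes\Delta^\vee)_{\GL(Y)}=\C. \]
As $\pi_O$ is a quotient of $\pi$, we get $\HH_0(\widetilde V,\pi)\ne0$.

The centres of two linked segments are at distance at least $1$, and here
the distance is $1/2$. So $\pi$ is irreducible, and
$\pi\cong\Delta'\times\Delta\nu^{-1/2}$ \cite[9.7, 1.9]{Z}. In this order,
Theorem \ref{hom} applies in case (b):
\[ 0\ne\HH_0(\widetilde V,\pi)\cong
 \bigoplus_{V_1\oplus V_2\cong\widetilde V}
 \HH_0(V_1,\Delta')\otimes\HH_0(V_2,\Delta). \qedhere \]
\end{proof}

This proves Theorem \ref{gl}(ii).

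\subsection{\bf Reduction to the supercuspidal case}

\begin{proof}[Proof of Theorem \ref{gl}(iii)]
Suppose that Conjecture \ref{conj} holds for $\rho$, with contributing space
$V_\rho$. By Theorem \ref{hom} in case (c), $\bigoplus_V\HH_0(V,I)$ is one
dimensional and is carried by $V=V_\rho^{\oplus k}$. Its quotient
$\bigoplus_V\HH_0(V,\Delta)$ is nonzero by Proposition \ref{exist}. So
$\Delta$ has total multiplicity $1$, carried by $V_\rho^{\oplus k}$.

For the sign, let $[j]$ be the $j$-dimensional irreducible representation of
$\mathrm{SL}_2(\C)$, and put $A=\As\phi_\rho\otimes\mu^{-1}$. Then
\[ \As\phi_\Delta\otimes\mu^{-1}
   =A\otimes([1]\oplus[3]\oplus\cdots\oplus[2k-1]). \]
By \cite{T}, $\epsilon(A\otimes[j])=
\epsilon(A)^j\det(-\mathrm{Frob}\,|\,A_0)^{j-1}$, where $A_0$ is the space
of inertia invariants. As $A$ is conjugate self-dual and $\sigma$ fixes
unramified characters, $A_0$ is self-dual, and the determinant is $\pm1$.
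All the $j$ are odd, so
\[ \epsilon(\phi_\Delta)=\epsilon(\phi_\rho)^{k^2}=\epsilon(V_\rho)^{k}
   =\epsilon(V_\rho^{\oplus k}). \]
The Steinberg representation is the case where $\rho$ is a character, for
which we have (W3).
\end{proof}

\begin{remark}
By the exactness in Proposition \ref{ext}, every constituent of $I$ other
than $\Delta$ then has multiplicity $0$ for all $V$. For $k=2$ this is the
(Assumption) of \cite[Theorem 5.4]{GGP}, which thus follows from the other
hypothesis of that theorem.
\end{remark}

\subsection{\bf Finiteness}\label{SS:finite}
The last lemma serves only to pass from homology to Ext. Its proof is the
usual compact support argument for supercuspidal representations. A finite
multiplicity theorem also appears in the appendix of \cite{Le1}.

\begin{lemma}\label{finite}
If $\rho$ is an irreducible supercuspidal representation of $G=\GL(V)$, then
$\Hom_H(\rho,\omega_V)$ is finite dimensional.
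\end{lemma}

\begin{proof}
Fix $v\ne0$ in $\rho$. A homomorphism $f$ is determined by the function
$g\mapsto f(gv)$. Its value at $g$ lies in a finite dimensional space
independent of $f$, because $\omega_V$ is admissible. It therefore suffices
to show that this function is supported in a set which is independent of $f$
and compact modulo $H$ and the centre.

Apply the Gram--Schmidt process to a lattice, choosing at each step a
primitive vector $x$ with $|\langle x,x\rangle|$ maximal. By polarization,
all the coefficients which occur are bounded. Hence $G=\bigcup_THTC$, where
$C$ is compact and $T$ runs over the diagonal tori of finitely many
orthogonal bases. As $Cv$ is finite, we need only consider $f(tw)$, for a
fixed vector $w$ and for $t\in T$ dominant with respect to a Borel subgroup
$B\supset T$. (Dominant means that conjugation by $t$ does not expand the
unipotent radical.)

Choose a compact open subgroup $B_0$ of the opposite Borel subgroup
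$\overline B$ which fixes $w$ and satisfies $t^{-1}B_0t\subset B_0$ for all
such $t$. The vectors $f(tw)$ are fixed by the open subgroup
$H\cap T\cap B_0$ of $H\cap T$. They therefore lie in one finite dimensional
subspace of $\omega_V$, which is fixed pointwise by an open subgroup $J$ of
$H$. Thus
\[ f(utw)=f(tw)\quad\text{for all }u\in JB_0. \]
The set $JB_0$ is a neighbourhood of $1$, since $\tau\overline B=B$.

For each maximal parabolic subgroup containing $B$, choose a compact open
subgroup $U_0$ of its unipotent radical over which the average of $w$ is
$0$. If $t$ lies outside a fixed set which is compact modulo the centre,
then $tU_0t^{-1}\subset JB_0$ for one of these $U_0$. Averaging over
$u\in tU_0t^{-1}$ gives $f(tw)=0$.
\end{proof}

By Lemma \ref{finite} and Theorem \ref{hom}, $\HH_0(V,I)$ is finite
dimensional, and hence so is its quotient $\HH_0(V,\Delta)$. With
Proposition \ref{ext}, this proves Theorem \ref{gl}(i).

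Irreducible tempered representations of general linear groups are generic.
So in the setting of Theorem \ref{main}, the spaces $\HH_j(V_1,\pi_1)$ are
finite dimensional; when $K\ne E$ we apply the above to $L/E'$. We may
therefore dualize Theorem \ref{hom} term by term, which completes the proof
of Theorem \ref{main}(ii).

\end{document}
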